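\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{caution}[theorem]{Caution}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bS}{\mathbf{S}}
\newcommand{\Seq}{\mathrm{Seq}(\mathbf{S})}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Cok}{\mathrm{Cok}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\td}{\widetilde{d}}

\begin{document}

\title{A short construction of the long cohomology sequence in 2-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relatively exact 2-categories are 2-dimensional counterparts of abelian categories, modelled on symmetric categorical groups. Nakaoka proved that an extension of complexes in such a 2-category has a long 2-exact cohomology sequence. We give a short proof of this theorem, directly from the axioms. Each period of the long sequence is identified with a part of the kernel--cokernel sequence of one composite of two 1-cells. No products, pullbacks or pushouts are used.
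\end{abstract}

\maketitle

\section{Introduction}

In 2005, A.~del R\'{\i}o, J.~Mart\'{\i}nez-Moreno and E.~M.~Vitale \cite{RMV} defined the cohomology of a complex of symmetric categorical groups, and attached a long 2-exact sequence to every extension of such complexes. Two independent axiomatic versions appeared in 2008: that of H.~Nakaoka for relatively exact 2-categories \cite[Theorem 6.13]{N}, and that of M.~Dupont for abelian $\mathrm{Gpd}$-categories \cite[section 3.4]{D}. Both come from a snake lemma, reached through a series of diagram lemmas. Nakaoka first constructs difference kernels and pullbacks, and shows that cofaithful and fully cofaithful 1-cells are stable under pullback. Dupont takes stability as an axiom, so the same work is needed before his theorem applies to a relatively exact 2-category (see \cite{N2}). The recent snake lemma of E.~Caviglia, L.~Mesiti and T.~Van der Linden \cite{CMV} assumes that parallel null 1-cells are related by exactly one 2-cell, which excludes categorical groups.

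In this paper we prove Nakaoka's theorem, in its original generality, with kernels and cokernels only. Let $A_\bullet\to B_\bullet\to C_\bullet$ be an extension. Write $Z^n$ for the cocycles, and $Q^n$ for the cochains modulo coboundaries. The differential of $A_\bullet$ factors as
\[
Q^n(A_\bullet)\xrightarrow{\ u\ }M\xrightarrow{\ v\ }Z^{n+1}(A_\bullet),
\qquad M=\Ker\bigl(Q^n(B_\bullet)\to Z^{n+1}(C_\bullet)\bigr),
\]
and the kernel--cokernel sequence of this composite contains a whole period of the cohomology sequence:

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|}\hline
composite & $\Ker(vu)$ & $\Ker(v)$ & $\Cok(u)$ & $\Cok(vu)$\\\hline
cohomology & $H^n(A_\bullet)$ & $H^n(B_\bullet)$ & $H^n(C_\bullet)$ & $H^{n+1}(A_\bullet)$\\\hline
\end{tabular}
\end{center}

\noindent Thus the connecting 1-cell is the canonical 1-cell $\Cok(u)\to\Cok(vu)$. The 2-cells on either side of it need no separate construction, and one lemma gives the 2-exactness at all three positions.

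Several ingredients are known. The passage to $Q^n\to Z^{n+1}$ is classical, and both it and the object $M$ occur in \cite[section 6]{N}. The statements of Propositions \ref{Fact}, \ref{Balance}, \ref{Cohom} and \ref{Snake} are also essentially in \cite{N}. The kernel--cokernel sequence of a composite is well known in abelian categories (see for example \cite{X}), and deriving the snake lemma from it is an old idea. One can factor the \emph{middle} vertical arrow through an object which, by the two-square lemma \cite{FHH}, is both a pushout and a pullback. To the best of our recollection Dupont proceeds along these lines, with a 2-dimensional kernel--cokernel sequence. Our contribution is the shorter route. We factor the \emph{left} vertical arrow through a kernel, and we prove the two required diagram lemmas without any stability theorem. No lemma of \cite{N} or \cite{D} is assumed.

In section \ref{Prelim}, we recall the axioms and collect some consequences of the universal property of a kernel. In section \ref{Factorizations}, we factor a 1-cell through its coimage. In section \ref{Exactness}, we prove the two diagram lemmas and describe the cohomology of a complex. The main theorem is proved in section \ref{Long}. There we treat an extension of complexes as a single complex in a 2-category of sequences, which makes the naturality of our constructions automatic.

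\section{Preliminaries}\label{Prelim}

\paragraph{Relatively exact 2-categories}\quad\\

\begin{notation}
Composition and whiskering are written by juxtaposition, from right to left (the order opposite to that of \cite{N}). The vertical composite of $\alpha$ followed by $\beta$ is $\beta\cdot\alpha$. A \emph{point} of a 0-cell $X$ is a 1-cell $x\colon T\to X$, with $T$ arbitrary. A 1-cell $f$ is \emph{faithful} if $f\alpha=f\beta$ implies $\alpha=\beta$ for parallel 2-cells $\alpha,\beta$. \emph{Cofaithful} is the dual notion, where duality reverses the 1-cells.
\end{notation}

A \emph{locally $\mathrm{SCG}$ 2-category} \cite[section 3]{N} is a 2-category $\bS$ whose $\mathrm{Hom}$ is a 2-functor into symmetric categorical groups. The unit objects $0\colon X\to Y$ satisfy $00=0$, and composition with $0$ has the identity as its unit constraint. There is a zero object $0$, for which all the groupoids $\bS(0,X)$ and $\bS(X,0)$ are contractible. Binary products and coproducts are also assumed, but we never use them. All 2-cells are invertible.

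As in \cite{D}, we take the zero 1-cells to be strict:
\[ f0=0,\qquad 0f=0,\qquad \alpha0=\id_0,\qquad 0\alpha=\id_0 . \]
To arrange this, adjoin to each Hom-groupoid an absorbing 1-cell isomorphic to $0$, and transport the horizontal composition of 2-cells along the unit constraints $f0\cong0\cong0f$. The above conditions on these constraints make the result a 2-category biequivalent to $\bS$. Its Hom-groupoids are still categorical groups, and whiskering is still monoidal.

We write $N(f)$ for the set of 2-cells $f\Rightarrow0$. For composable $f$ and $g$, the interchange law gives
\begin{equation}\label{Inter}
g\alpha=\beta f\qquad(\alpha\in N(f),\ \beta\in N(g)).
\end{equation}

\begin{definition}
Let $f\colon X\to Y$ be a 1-cell. For each $T$, the pairs $(x,\xi)$ with $x\colon T\to X$ and $\xi\in N(fx)$ form a groupoid. A morphism $(x,\xi)\to(x',\xi')$ is a 2-cell $\theta\colon x\Rightarrow x'$ with $\xi'\cdot f\theta=\xi$. A \emph{kernel} of $f$ is a pair
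\[ k(f)\colon\Ker(f)\to X,\qquad \varepsilon_f\in N(fk(f)) \]
such that $t\mapsto(k(f)t,\varepsilon_ft)$ is an equivalence from $\bS(T,\Ker(f))$ to this groupoid, for every $T$. In particular $k(f)$ is faithful. A \emph{cokernel} $c(f)\colon Y\to\Cok(f)$, $\pi_f\in N(c(f)f)$ is defined dually.
\end{definition}

We identify the points of $\Ker(f)$ with the pairs $(x,\xi)$. By the Yoneda lemma, we may then define 1-cells and 2-cells by formulas on points. The zero point is $(0,\id)$, and
\begin{equation}\label{Null}
\text{a 2-cell }(x,\xi)\Rightarrow0\text{ is an element }\alpha\in N(x)\text{ with }f\alpha=\xi .
\end{equation}
Hence $\Ker(f)$ is equivalent to $0$, which we write $\Ker(f)=0$, if and only if $f$ induces a bijection $N(x)\to N(fx)$ for every point $x$.

\begin{definition}[\cite{N}]
A locally $\mathrm{SCG}$ 2-category is \emph{relatively exact} if the following hold.

(B1) Every 1-cell has a kernel and a cokernel.

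(B2) If $f$ is faithful, then $(f,\pi_f)$ is a kernel of $c(f)$.

(B3) If $f$ is cofaithful, then $(f,\varepsilon_f)$ is a cokernel of $k(f)$.
\end{definition}

From now on, $\bS$ is relatively exact. Since the axioms are self-dual, we use the dual of each statement freely.

\begin{lemma}\label{Equiv}
If $\Ker(f)=0$, then $f$ is faithful. If moreover $\Cok(f)=0$, then $f$ is an equivalence.
\end{lemma}
\begin{proof}
Let $f\colon X\to Y$. The monoidal functor $\bS(T,X)\to\bS(T,Y)$ induced by $f$ is injective on $N(0)=\mathrm{Aut}(0)$. Tensoring with an object $x$ identifies $\mathrm{Aut}(0)$ with $\mathrm{Aut}(x)$, so the functor is injective on all automorphism groups, hence faithful. If $\Cok(f)=0$ as well, then by (B2) $f$ is a kernel of $Y\to0$, and so is $\id_Y$.
\end{proof}

\begin{definition}
A \emph{sequence} $(f,\varphi,g)$ consists of 1-cells $X\xrightarrow{f}Y\xrightarrow{g}Z$ and a 2-cell $\varphi\in N(gf)$. The pairs $(f,\varphi)$ and $(g,\varphi)$ define \emph{comparison 1-cells}
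\[ \underline f\colon X\to\Ker(g),\qquad \overline g\colon\Cok(f)\to Z . \]
We speak of a \emph{kernel sequence} if $\underline f$ is an equivalence, and of a \emph{cokernel sequence} if $\overline g$ is an equivalence.

The \emph{relative kernel} $\Ker(f,\varphi)$ is defined like $\Ker(f)$, using the full subgroupoid of those pairs $(x,\xi)$ which satisfy $g\xi=\varphi x$. The \emph{relative cokernel} $\Cok(g,\varphi)$ is dual.
\end{definition}

\begin{caution}\label{Replace}
We may replace a 1-cell by an isomorphic one, provided that we transport every 2-cell in which it occurs. This does not change kernels or cokernels, and by the interchange law it preserves equations between 2-cells. Having factored a 1-cell, we always replace it by its factorization. For instance, in a sequence we write
\begin{equation}\label{Comp}
f=k(g)\underline f,\qquad g=\overline g\,c(f),\qquad \varphi=\varepsilon_g\underline f=\overline g\,\pi_f .
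\end{equation}
\end{caution}

\paragraph{Formal properties of kernels}\quad\\

The next three lemmas use only universal properties. Neither (B2), (B3) nor the tensor product is involved.

\begin{lemma}\label{Iterate}
For any $X\xrightarrow{u}Y\xrightarrow{v}Z$, there is a kernel sequence
\[ \Ker(u)\to\Ker(vu)\to\Ker(v),\qquad (x,\alpha)\mapsto(x,v\alpha),\quad(x,\xi)\mapsto(ux,\xi), \]
whose 2-cell at $(x,\alpha)$ is $\alpha$. In particular, if $\Ker(v)=0$, then $(k(u),v\varepsilon_u)$ is a kernel of $vu$.
\end{lemma}
\begin{proof}
By (\ref{Null}), a point of the kernel of the second 1-cell is a triple $(x,\xi,\alpha)$ with $\alpha\in N(ux)$ and $\xi=v\alpha$. This is just a pair $(x,\alpha)$, and the morphisms agree as well.
\end{proof}

\begin{lemma}\label{Relative}
Let $(z\colon K\to Y,\zeta)$ be a kernel or a relative kernel of $g$. For any $p\colon X\to K$, the pair $(k(p),z\varepsilon_p)$ is a relative kernel of $(zp,\zeta p)$. In particular, for any sequence $(f,\varphi,g)$, the relative kernel exists and $\Ker(f,\varphi)=\Ker(\underline f)$.
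\end{lemma}
\begin{proof}
By (\ref{Null}), $z$ induces a bijection from $N(px)$ to $\{\xi\in N(zpx)\mid g\xi=\zeta px\}$, for every point $x$.
\end{proof}

\begin{lemma}\label{TwoSided}
Consider $W\xrightarrow{a}X\xrightarrow{h}Y\xrightarrow{b}Z$, with $\sigma\in N(ha)$ and $\tau\in N(bh)$ satisfying $b\sigma=\tau a$. Let $(q\colon X\to Q,\rho)$ be a cokernel of $a$, and $(z\colon K\to Y,\zeta)$ a kernel of $b$. Then there is $w\colon Q\to K$, unique up to isomorphism, with
\[ (zwq,\ zw\rho,\ \zeta wq)\cong(h,\sigma,\tau). \]
The same holds for a relative cokernel and a relative kernel, if $(h,\sigma)$ and $(h,\tau)$ satisfy the equations which define them.
\end{lemma}
\begin{proof}
The pair $(h,\tau)$ is a 1-cell $h'\colon X\to K$. By (\ref{Null}), there is a unique $\sigma'\in N(h'a)$ with $z\sigma'=\sigma$. In the relative case, $(h',\sigma')$ inherits the required equation from $(h,\sigma)$, because $z$ is faithful. The condition on $w$ says exactly that $w$ corresponds to $(h',\sigma')$ under the universal property of $Q$.
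\end{proof}

\paragraph{The 2-category of sequences}\quad\\

Sequences in $\bS$ are the 0-cells of a 2-category $\Seq$. A 1-cell $p$ from $(f,\varphi,g)$ to $(f',\varphi',g')$ is a diagram
\begin{equation}\label{Ladder}
\vcenter{\xymatrix{
X_1\ar[r]^{f}\ar[d]_{p_1}&X_2\ar[r]^{g}\ar[d]^{p_2}&X_3\ar[d]^{p_3}\\
Y_1\ar[r]_{f'}&Y_2\ar[r]_{g'}&Y_3}}
\qquad
\begin{array}{l}
\lambda\colon p_2f\Rightarrow f'p_1\\[2pt]
\kappa\colon p_3g\Rightarrow g'p_2
\end{array}
\end{equation}
satisfying
\begin{equation}\label{LadderEq}
\varphi'p_1\cdot g'\lambda\cdot\kappa f=p_3\varphi .
\end{equation}
Composition is by pasting. A 2-cell is a triple of 2-cells commuting with the $\lambda$'s and the $\kappa$'s. Again all 2-cells are invertible, and there are strict zero 1-cells.

\begin{lemma}\label{SeqLemma}
{\rm(1)} $\Seq$ has kernels and cokernels, and they are computed termwise.

{\rm(2)} The kernel of a 1-cell between kernel sequences is a kernel sequence.
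\end{lemma}
\begin{proof}
(1) Given $p$, define $\Ker(p_1)\to\Ker(p_2)\to\Ker(p_3)$ by
\begin{equation}\label{Induced}
(x,\alpha)\mapsto(fx,\ f'\alpha\cdot\lambda x),\qquad (y,\beta)\mapsto(gy,\ g'\beta\cdot\kappa y).
\end{equation}
By (\ref{Inter}) and (\ref{LadderEq}), the composite sends $(x,\alpha)$ to $(gfx,p_3\varphi x)$. So $\varphi x$ is a 2-cell from the composite to $0$, and we have a sequence $\Ker(p)$.

A 1-cell from another sequence into $\Ker(p)$ consists of three points $(x_i,\alpha_i)$ and two 2-cells, subject to one equation. Since $k(p_3)$ is faithful, this equation says that the $x_i$ and the two underlying 2-cells form a 1-cell $x$ of $\Seq$. The condition that these 2-cells be morphisms of pairs says that $(\alpha_i)$ is a 2-cell $px\Rightarrow0$. Likewise, the 2-cells between 1-cells into $\Ker(p)$ are the morphisms between the pairs $(x,(\alpha_i))$. Thus $\Ker(p)$ is a kernel. Cokernels are dual.

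(2) A point of the kernel of $\Ker(p_2)\to\Ker(p_3)$ is a triple $(y,\beta,\gamma)$ with $\beta\in N(p_2y)$, $\gamma\in N(gy)$ and $p_3\gamma=g'\beta\cdot\kappa y$. Since the top row is a kernel sequence, $(y,\gamma)$ amounts to a point $x$ of $X_1$, with $(y,\gamma)=(fx,\varphi x)$. Write $\beta=\tau\cdot\lambda x$. By (\ref{LadderEq}), the equation becomes $g'\tau=\varphi'p_1x$. Since the bottom row is a kernel sequence, this means that $\tau=f'\alpha$ for a unique $\alpha\in N(p_1x)$. So the triples amount to the points $(x,\alpha)$ of $\Ker(p_1)$, through (\ref{Induced}).
\end{proof}

\section{Existence of factorizations}\label{Factorizations}

The following proposition is the only part of the theory of factorization systems (\cite{KV}, \cite[section 4]{N}) that we need. The proof adapts a familiar argument for abelian categories (cf.\ \cite{F}).

\begin{proposition}\label{Fact}
For any $f\colon X\to Y$, the comparison 1-cell $j\colon\Cok(k(f))\to Y$ has zero kernel. Dually, the comparison 1-cell $X\to\Ker(c(f))$ has zero cokernel.
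\end{proposition}
\begin{proof}
Let $(e,\pi)$ be the cokernel of $k=k(f)$, so that $f=je$ and $\varepsilon_f=j\pi$. By (B2), $(k,\pi)$ is a kernel of $e$, while $(k,j\pi)$ is a kernel of $je$. Hence the functor $(x,\alpha)\mapsto(x,j\alpha)$ between the groupoids of pairs is an equivalence. As it leaves $x$ and the morphisms unchanged,
\begin{equation}\label{Bij}
j\colon N(ex)\to N(jex)\ \text{ is bijective for every point $x$ of $X$.}
\end{equation}
Factor $j=j'e'$ in the same way, and consider
\[ N(ex)\xrightarrow{\ e'\ }N(e'ex)\xrightarrow{\ j'\ }N(jex). \]
The composite is bijective by (\ref{Bij}), and the second map is bijective by (\ref{Bij}) applied to $j$ in place of $f$. So the first map is bijective, and $(k,e'\pi)$ is a kernel of $e'e$. Now $e'e$ is cofaithful, being a composite of cokernels. By (B3), $(e'e,e'\pi)$ is a cokernel of $k$. So is $(e,\pi)$, and therefore $e'$ is an equivalence. Using (\ref{Bij}) for $j$ once more, we get $\Ker(j)\simeq\Ker(e')=0$.
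\end{proof}

\section{2-exactness and cohomology}\label{Exactness}

\paragraph{Diagram lemmas}\quad\\

Let $(f,\varphi,g)$ be a sequence $X\to Y\to Z$. By (\ref{Comp}), Lemma \ref{TwoSided} applies with $a=\underline f$, $b=\overline g$ and $(h,\sigma,\tau)=(c(f)k(g),\pi_f,\varepsilon_g)$. It gives a 1-cell
\begin{equation}\label{Defw}
w\colon\Cok(\underline f)\to\Ker(\overline g),
\end{equation}
whose defining property is self-dual.

\begin{proposition}\label{Balance}
The 1-cell $w$ is an equivalence.
\end{proposition}
\begin{proof}
By Lemma \ref{Equiv} and duality, it is enough to show $\Ker(w)=0$. Lemma \ref{Iterate}, applied to $g=\overline g\,c(f)$, gives a kernel sequence
\[ \Ker(c(f))\xrightarrow{\ i\ }\Ker(g)\xrightarrow{\ r\ }\Ker(\overline g),\qquad\omega\in N(ri). \]
Let $e\colon X\to\Ker(c(f))$ be the point $(f,\pi_f)$. Then $ie=(f,\varphi)=\underline f$, and $\omega e$ is the 2-cell given by $\pi_f$. By its construction in Lemma \ref{TwoSided}, $w$ is the 1-cell on $\Cok(ie)$ which corresponds to $(r,\omega e)$.

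We have $\Cok(e)=0$ by Proposition \ref{Fact}. So $(c(i),\pi_ie)$ is a cokernel of $ie$, by the dual of Lemma \ref{Iterate}. This identifies $w$ with the comparison 1-cell $\Cok(i)\to\Ker(\overline g)$ of $(i,\omega,r)$. Since $(i,\omega)$ is a kernel of $r$, Proposition \ref{Fact} gives $\Ker(w)=0$.
\end{proof}

\begin{corollary}\label{Restrict}
Let $X\xrightarrow{f}Y\xrightarrow{c}W$, $\pi\in N(cf)$ be a cokernel sequence. For any $h\colon W\to Z$,
\[ X\to\Ker(hc)\to\Ker(h),\qquad x\mapsto(fx,h\pi x),\quad(y,\eta)\mapsto(cy,\eta) \]
is a cokernel sequence, with the 2-cell given by $\pi$.
\end{corollary}
\begin{proof}
Its comparison 1-cell is the 1-cell $w$ of the sequence $(f,h\pi,hc)$.
\end{proof}

\begin{definition}
A sequence $(f,\varphi,g)$ is \emph{2-exact} if $\Cok(\underline f)=0$. By Proposition \ref{Balance}, this is equivalent to $\Ker(\overline g)=0$, so the notion is self-dual.
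\end{definition}

\begin{proposition}\label{Composite}
For any $X\xrightarrow{u}Y\xrightarrow{v}Z$, put $s=c(u)k(v)$. Then the sequence
\[ \Ker(vu)\longrightarrow\Ker(v)\xrightarrow{\ s\ }\Cok(u), \]
whose 2-cell at $(x,\xi)$ is $\pi_ux$, is 2-exact. Dually, so is $\Ker(v)\xrightarrow{s}\Cok(u)\to\Cok(vu)$.
\end{proposition}
\begin{proof}
Let $(m\colon I\to Y,\varepsilon)$ be the kernel of $c(u)$. By Proposition \ref{Fact}, we have $u=me$ and $\pi_u=\varepsilon e$, with $\Cok(e)=0$. A point of $\Ker(s)$ is a triple $(y,\eta,\theta)$ with $\eta\in N(vy)$ and $\theta\in N(c(u)y)$. Reading $(y,\theta)$ as a point of $I$, we identify $\Ker(s)$ with $\Ker(vm)$. The comparison 1-cell $(x,\xi)\mapsto(ux,\xi,\pi_ux)$ then becomes
\[ e'\colon\Ker(vme)\to\Ker(vm),\qquad(x,\xi)\mapsto(ex,\xi). \]
We have to show $\Cok(e')=0$.

By the dual of Lemma \ref{Equiv} and (B3), $e$ is a cokernel of its kernel $L\to X$. By Corollary \ref{Restrict} with $h=vm$, $e'$ is also a cokernel of a 1-cell with domain $L$. But for a 1-cell $l$ with domain $L$, the 0-cell $\Cok(c(l))$ depends only on $L$. Indeed, a 1-cell from it to $T$ is a triple $(t,\tau,\sigma)$ with $\tau\in N(tl)$ and $\sigma\in N(t)$. Such a triple is uniquely isomorphic to exactly one triple of the form $(0,\tau',\id)$. So $\bS(\Cok(c(l)),T)$ is equivalent to the set $N(0\colon L\to T)$, naturally in $T$. We conclude that $\Cok(e')\simeq\Cok(e)=0$.
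\end{proof}

\paragraph{Cohomology of a complex}\quad\\

\begin{definition}[{\cite{RMV}, \cite[section 5]{N}}]
A \emph{complex} $A_\bullet$ consists of 1-cells $d_n\colon A_n\to A_{n+1}$ and 2-cells $\delta_n\in N(d_nd_{n-1})$, for $n\in\mathbb Z$, such that
\begin{equation}\label{Cx}
d_{n+1}\delta_n=\delta_{n+1}d_{n-1}.
\end{equation}
We put
\[ (Z^n,z_n,\zeta_n)=\Ker(d_n,\delta_{n+1}),\qquad(Q^n,q_n,\rho_n)=\Cok(d_{n-1},\delta_{n-1}). \]
The pair $(d_{n-1},\delta_n)$ defines $k_n\colon A_{n-1}\to Z^n$, and there is a unique $\nu_n\in N(k_nd_{n-2})$ with $z_n\nu_n=\delta_{n-1}$. Dually, $(d_n,\delta_n)$ defines $\ell_n\colon Q^n\to A_{n+1}$, and there is a unique $\mu_n\in N(d_{n+1}\ell_n)$ with $\mu_nq_n=\delta_{n+1}$. The two forms of the \emph{cohomology} are
\[ H^n_1(A_\bullet)=\Cok(k_n,\nu_n),\qquad H^n_2(A_\bullet)=\Ker(\ell_n,\mu_n). \]
\end{definition}

\begin{proposition}\label{Cohom}
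Let $A_\bullet$ be a complex in $\bS$ or in $\Seq$. There are 1-cells $\td_n\colon Q^n\to Z^{n+1}$ such that
\[ H_1^n(A_\bullet)=\Cok(\td_{n-1}),\qquad H^n_2(A_\bullet)=\Ker(\td_n), \]
and there are 1-cells $w_n\colon H^n_1(A_\bullet)\to H^n_2(A_\bullet)$. In $\bS$, each $w_n$ is an equivalence. In $\Seq$, all these data are computed termwise, so the three components of $w_n$ are equivalences.
\end{proposition}
\begin{proof}
Apply the relative form of Lemma \ref{TwoSided} to $(h,\sigma,\tau)=(d_n,\delta_n,\delta_{n+1})$. Its three hypotheses are the equations (\ref{Cx}) in degrees $n-1$, $n$ and $n+1$. We obtain $\td_n$, and by Caution \ref{Replace} we may write
\[ d_n=z_{n+1}\td_nq_n,\qquad \delta_n=z_{n+1}\td_n\rho_n=\zeta_n\td_{n-1}q_{n-1} \]
for all $n$. Then $(\ell_n,\mu_n)=(z_{n+1}\td_n,\zeta_{n+1}\td_n)$, so $H^n_2=\Ker(\td_n)$ by Lemma \ref{Relative}. Dually, $H_1^n=\Cok(\td_{n-1})$.

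Lemma \ref{Relative} with $p=\td_nq_n$ shows that $z_n$ is a kernel of $\td_nq_n$, with a 2-cell $\varepsilon_n$ such that $z_{n+1}\varepsilon_n=\zeta_n$. Dually, $q_n$ is a cokernel of $z_n\td_{n-1}$, with a 2-cell $\pi_n$ such that $\pi_nq_{n-1}=\rho_n$. We have $\varepsilon_n\td_{n-1}=\td_n\pi_n$, since both sides become $\delta_n$ on whiskering with the faithful $z_{n+1}$ and the cofaithful $q_{n-1}$. With this 2-cell,
\[ Q^{n-1}\xrightarrow{\ z_n\td_{n-1}\ }A_n\xrightarrow{\ \td_nq_n\ }Z^{n+1} \]
is a sequence whose comparison 1-cells are $\td_{n-1}$ and $\td_n$. Let $w_n$ be its 1-cell (\ref{Defw}).

So far we have used only the universal properties of kernels and cokernels. By Lemma \ref{SeqLemma}(1), the construction is therefore valid in $\Seq$ too, and is termwise there. In $\bS$, Proposition \ref{Balance} shows that $w_n$ is an equivalence.
\end{proof}

We write $H^n(A_\bullet)$ for $H^n_2(A_\bullet)$. The complex is \emph{relatively 2-exact} in $A_n$ if $H^n(A_\bullet)=0$.

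\section{Long cohomology sequence}\label{Long}

\paragraph{Extensions of complexes}\quad\\

\begin{definition}
A sequence $(f,\varphi,g)$ is an \emph{extension} if the complex obtained from it by adding zeroes on both sides is relatively 2-exact everywhere.
\end{definition}

\begin{lemma}\label{Ext}
An extension is both a kernel sequence and a cokernel sequence.
\end{lemma}
\begin{proof}
Place the sequence $A\to B\to C$ in degrees $0,1,2$. Then $Q^0=A$, $Z^1=\Ker(g)$ and $\td_0=\underline f$. By Proposition \ref{Cohom}, $\Ker(\underline f)=H^0=0$ and $\Cok(\underline f)\simeq H^1=0$. So $\underline f$ is an equivalence by Lemma \ref{Equiv}. Dually, so is $\overline g$.
\end{proof}

\begin{definition}
An \emph{extension of complexes} $A_\bullet\xrightarrow{f_\bullet}B_\bullet\xrightarrow{g_\bullet}C_\bullet$ is a complex $E_\bullet$ in $\Seq$ whose terms $E_n=(f_n,\varphi_n,g_n)$ are extensions.
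\end{definition}

This is a restatement of the definition in \cite[section 6]{N}. Equation (\ref{Cx}) for $E_\bullet$ says that $A_\bullet$, $B_\bullet$ and $C_\bullet$ are complexes. The triples $(\delta^A_n,\delta^B_n,\delta^C_n)$ are 2-cells of $\Seq$ exactly when $f_\bullet$ and $g_\bullet$ are morphisms of complexes. Equation (\ref{LadderEq}) for the differentials is condition (e2) of \cite{N}, where $\lambda$ and $\kappa$ point in the opposite direction.

The cohomology $H^n(E_\bullet)$ is a sequence $H^n(A_\bullet)\to H^n(B_\bullet)\to H^n(C_\bullet)$. It consists of the cells induced by $f_\bullet$, $\varphi_\bullet$ and $g_\bullet$, which we denote by $H^n(f_\bullet)$, $H^n(\varphi_\bullet)$ and $H^n(g_\bullet)$.

\medskip
\paragraph{Construction of the long sequence}\quad\\

\begin{theorem}\label{Main}
Let $A_\bullet\xrightarrow{f_\bullet}B_\bullet\xrightarrow{g_\bullet}C_\bullet$ be an extension of complexes in a relatively exact 2-category. There are 1-cells $\partial_n\colon H^n(C_\bullet)\to H^{n+1}(A_\bullet)$ and 2-cells
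\[ \partial_nH^n(g_\bullet)\Rightarrow0,\qquad H^{n+1}(f_\bullet)\partial_n\Rightarrow0 \]
which, together with the 2-cells $H^n(\varphi_\bullet)$, make
\[ \cdots\to H^n(A_\bullet)\xrightarrow{H^n(f_\bullet)}H^n(B_\bullet)\xrightarrow{H^n(g_\bullet)}H^n(C_\bullet)\xrightarrow{\ \partial_n\ }H^{n+1}(A_\bullet)\to\cdots \]
2-exact in every 0-cell.
\end{theorem}

\begin{caution}
As in \cite{N}, adjacent 2-cells of this long sequence are not claimed to satisfy (\ref{Cx}).
\end{caution}

We first reduce the theorem to the following proposition.

\begin{proposition}\label{Snake}
In diagram {\rm(\ref{Ladder})}, let the top row be a cokernel sequence and the bottom row a kernel sequence. Then the sequence $\Ker(p)$ and the first 1-cell of $\Cok(p)$ can be joined, by a 1-cell $\partial$ and two 2-cells, into a diagram
\[ \Ker(p_1)\to\Ker(p_2)\to\Ker(p_3)\xrightarrow{\ \partial\ }\Cok(p_1)\to\Cok(p_2) \]
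which is 2-exact in its three inner 0-cells.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Main}]
Apply Proposition \ref{Cohom} to $E_\bullet$, and put
\[ p=\td_n\colon Q^n(E_\bullet)\to Z^{n+1}(E_\bullet). \]
By Lemma \ref{Relative}, we have $Z^{n+1}(E_\bullet)=\Ker(E_{n+1}\to\Ker(d_{n+2}))$. This is a kernel sequence, by Lemma \ref{Ext} and two applications of Lemma \ref{SeqLemma}(2). Dually, $Q^n(E_\bullet)$ is a cokernel sequence. So Proposition \ref{Snake} applies to $p$.

Here $\Ker(p)=H^n(E_\bullet)$, and $w_{n+1}\colon\Cok(p)\to H^{n+1}(E_\bullet)$ is a 1-cell of $\Seq$ whose components are equivalences. Transporting the last two terms along it, we obtain
\[ H^n(A_\bullet)\to H^n(B_\bullet)\to H^n(C_\bullet)\xrightarrow{\ \partial_n\ }H^{n+1}(A_\bullet)\xrightarrow{H^{n+1}(f_\bullet)}H^{n+1}(B_\bullet), \]
which begins with $H^n(E_\bullet)$ and is 2-exact in its three inner 0-cells. As $n$ varies, these pieces form the required long sequence.
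\end{proof}

\begin{proof}[Proof of Proposition \ref{Snake}]
We identify $Y_1$ with $\Ker(g')$, and put $M=\Ker(g'p_2)$. Define four 1-cells as follows.
\[
\vcenter{\xymatrix@C=18pt@R=18pt{
&\Ker(p_2)\ar[d]^{i}&\\
X_1\ar[r]^{u}\ar[dr]_{p_1}&M\ar[r]^-{r}\ar[d]^{v}&\Ker(p_3)\\
&Y_1&}}
\qquad
\begin{aligned}
u(x)&=(fx,\ \varphi'p_1x\cdot g'\lambda x)\\
r(y,\xi)&=(gy,\ \xi\cdot\kappa y)\\
i(y,\beta)&=(y,\ g'\beta)\\
v(y,\xi)&=(p_2y,\ \xi)
\end{aligned}
\]
They have three properties.

(a) $vu\cong p_1$. Indeed, $\lambda x$ is a morphism from $vu(x)=(p_2fx,\varphi'p_1x\cdot g'\lambda x)$ to the pair $(f'p_1x,\varphi'p_1x)$, which is the point $p_1x$ of $Y_1$.

(b) The column is a kernel sequence, by Lemma \ref{Iterate}.

(c) The row is a cokernel sequence, with the 2-cell given by $\varphi$. Indeed, $(y,\xi)\mapsto(y,\xi\cdot\kappa y)$ identifies $M$ with $\Ker(p_3g)$, and by (\ref{LadderEq}) it carries $u(x)$ to $(fx,p_3\varphi x)$. So this is Corollary \ref{Restrict} with $h=p_3$.

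Therefore the kernel--cokernel sequence of the composite $vu$ reads
\[
\xymatrix@C=18pt@R=12pt{
\Ker(vu)\ar[r]\ar@{=}[d]&\Ker(v)\ar[r]\ar@{=}[d]&\Cok(u)\ar[r]\ar@{=}[d]&\Cok(vu)\ar[r]\ar@{=}[d]&\Cok(v)\\
\Ker(p_1)\ar[r]&\Ker(p_2)\ar[r]^{ri}&\Ker(p_3)\ar[r]^{\partial}&\Cok(p_1),&}
\]
and this defines $\partial$. By Proposition \ref{Composite}, the bottom row is 2-exact in $\Ker(p_2)$ and in $\Ker(p_3)$. By (a) and (b), its first 1-cell sends $(x,\alpha)$ to $(fx,f'\alpha\cdot\lambda x)$. The second sends $(y,\beta)$ to $(gy,g'\beta\cdot\kappa y)$. By (c), the 2-cell from their composite to $0$ is $\varphi x$. Comparing with (\ref{Induced}), we see that the first three terms form the sequence $\Ker(p)$.

It remains to treat $\Cok(p_1)$. Proposition \ref{Composite}, applied to the composite $g'p_2$, says that
\[ M\xrightarrow{\ v\ }Y_1\xrightarrow{\ c(p_2)f'\ }\Cok(p_2) \]
is 2-exact, with the 2-cell $\pi_{p_2}y$ at $(y,\xi)$. So its comparison 1-cell $t\colon\Cok(v)\to\Cok(p_2)$ has zero kernel. On the other hand, $\Cok(u)\to\Cok(vu)\to\Cok(v)$ is a cokernel sequence, by the dual of Lemma \ref{Iterate}. Composing its second 1-cell and its 2-cell with $t$, we obtain a sequence
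\[ \Ker(p_3)\xrightarrow{\ \partial\ }\Cok(p_1)\longrightarrow\Cok(p_2). \]
Its comparison 1-cell $\Cok(\partial)\to\Cok(p_2)$ is $t$, so it is 2-exact.

Finally, we identify the second 1-cell of this sequence. As a 1-cell on $\Cok(vu)$, it corresponds to the pair $(t\,c(v),t\pi_vu)=(c(p_2)f',\pi_{p_2}f)$. By (a), as a 1-cell on $\Cok(p_1)$ it corresponds to $(c(p_2)f',\ \pi_{p_2}f\cdot c(p_2)\lambda^{-1})$. By the dual of (\ref{Induced}), this is the first 1-cell of $\Cok(p)$.
\end{proof}

\begin{remark}
The tensor product of the Hom-groupoids was used only in the first assertion of Lemma \ref{Equiv} and its dual. Products and coproducts were not used at all, so Theorem \ref{Main} remains true if their existence is dropped from the axioms.
\end{remark}

\begin{thebibliography}{RMV}

\bibitem[CMV]{CMV} E.~Caviglia, L.~Mesiti and T.~Van der Linden, \emph{A two-categorical Snake Lemma}, arXiv:2609.06428 (2026).

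\bibitem[D]{D} M.~Dupont, \emph{Abelian categories in dimension 2}, Ph.D. thesis, Universit\'e catholique de Louvain, 2008, arXiv:0809.1760.

\bibitem[FHH]{FHH} T.~H.~Fay, K.~A.~Hardie and P.~J.~Hilton, \emph{The two-square lemma}, Publ. Mat. \textbf{33} (1989), 133--137.

\bibitem[F]{F} P.~Freyd, \emph{Abelian categories}, Harper and Row, New York, 1964.

\bibitem[KV]{KV} S.~Kasangian and E.~M.~Vitale, \emph{Factorization systems for symmetric cat-groups}, Theory Appl. Categ. \textbf{7} (2000), 47--70.

\bibitem[N1]{N} H.~Nakaoka, \emph{Cohomology theory in 2-categories}, arXiv:0811.2627 (2008).

\bibitem[N2]{N2} H.~Nakaoka, \emph{Comparison of the definitions of Abelian 2-categories}, arXiv:0904.0078 (2009).

\bibitem[RMV]{RMV} A.~del R\'{\i}o, J.~Mart\'{\i}nez-Moreno and E.~M.~Vitale, \emph{Chain complexes of symmetric categorical groups}, J. Pure Appl. Algebra \textbf{196} (2005), 279--312.

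\bibitem[X]{X} R.~Xiong, \emph{Kernel-cokernel sequence for composition and its applications}, arXiv:2001.07528 (2020).

\end{thebibliography}

\end{document}
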